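# S-duality of the deformed Schur index and the Lee–Rains–Warnaar Littlewood identities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the three-parameter deformed Schur indices of $\mathcal N=4$ super Yang–Mills theory with gauge groups $Sp(2n)$ and $SO(2n+1)$ agree for every $n$. Both are given by one Nekrasov–Okounkov type formula, a sum over partitions with empty 2-core. On the way we prove the two Littlewood identities for Macdonald polynomials conjectured by Lee, Rains and Warnaar, and their two conjectured integral evaluations. We also prove giant graviton expansions for the full indices of both groups.

## 1. Results

### Notation

We use plethystic notation. For an expression $A$, let $A_n$ be obtained by raising every variable to the $n$-th power. Put

$$\Omega[A]=\exp\sum_{n\ge1}\frac{A_n}{n},\qquad \mathcal G(A,B)=\exp\sum_{n\ge1}\frac{A_np_n^2+B_np_{2n}}{2n},$$

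where the $p_n$ are the power sums. Integrals over compact groups use Haar probability measure, and symmetric functions are evaluated at eigenvalues.

We write $\varepsilon=+$ for orthogonal groups and $\varepsilon=-$ for symplectic groups. The adjoint character is $\mathrm{ad}=(p_1^2-\varepsilon p_2)/2$, so $\Omega[A\,\mathrm{ad}]=\mathcal G(A,-\varepsilon A)$.

A cell $(i,j)$ of a partition $\lambda$ has arm $a$, leg $l$, hook length $a+l+1$ and *weight* $w=x^{j-1}y^{i-1}$. It is *even* or *odd* according to the parity of $i+j$. Let $\mathcal D$ be the set of partitions with empty 2-core, equivalently with as many even cells as odd cells. If $\lambda\in\mathcal D$ and $|\lambda|=2d$, then $\lambda$ has $d$ odd and $d$ even hook lengths. Define

$$\beta^+_\lambda=\prod_{\text{even cells}}w,\qquad \beta^-_\lambda=\prod_{\text{odd cells}}w,\qquad R_\lambda=\frac{\beta_\lambda^-}{\beta_\lambda^+},\qquad r_\lambda(T)=\frac{\prod_{\text{even cells}}(1-Tw)}{\prod_{\text{odd cells}}(1-xyTw)}.$$

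### S-duality

The superconformal index of $\mathcal N=4$ super Yang–Mills theory with gauge group $K$ is the power series

$$\mathcal I_K=\int_K\Omega\left[\left(1-\frac{(1-x)(1-y)(1-z)}{(1-u)(1-v)}\right)\mathrm{ad}\right].$$

S-duality predicts that $\mathcal I_{Sp(2n)}=\mathcal I_{SO(2n+1)}$ when $xyz=uv$. This was conjectured by Gadde, Pomoni, Rastelli and Razamat [GPRR, Appendix A]. It holds for $n\le2$ by a change of variables, and Spiridonov and Vartanov [SV] proved several limiting cases.

Setting $z=v=0$ gives the *deformed Schur index* $I_K(x,y,u)$ [Hat], which has three free parameters. Ren and Huang [RH] studied it for these groups and tested the duality in low rank and in series expansions. The best all-rank result I know is the recent proof [S, §3] of the duality for the flavored Schur index, which is the two-parameter slice $u=xy$. We remove that restriction and evaluate both sides.

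**Theorem 1.** *For every $n$, $I_{Sp(2n)}(x,y,u)=I_{SO(2n+1)}(x,y,u)$. The common value $I_n$ satisfies*

$$\sum_{n\ge0}I_nT^n=\Omega\left[\frac{T(1+xy-x^2y-xy^2)}{(1-x^2)(1-y^2)}-\frac{u(x+y)}{(1-u)(1+x)(1+y)}\right]Z(T),$$

*where*

$$Z(T)=\sum_{\lambda\in\mathcal D}u^{|\lambda|/2}R_\lambda\, r_\lambda(T)\,\frac{\prod_{\text{odd hooks}}(1-x^{a+1}y^{-l})(1-x^{-a}y^{l+1})}{\prod_{\text{even hooks}}(1-x^{a+1}y^{-l})(1-x^{-a}y^{l+1})}.$$

Setting $z=v$ in $\mathcal I_K$ also gives $I_K$. Hence, with all five variables independent, $\mathcal I_{Sp(2n)}-\mathcal I_{SO(2n+1)}$ is divisible by $\prod_{\xi\in\{x,y,z\}}(\xi-u)(\xi-v)$.

### The Lee–Rains–Warnaar conjectures

Let $P_\lambda$ and $Q_\lambda=b_\lambda P_\lambda$ be the Macdonald polynomials with parameters $q,t$, where $b_\lambda=\prod(1-q^at^{l+1})/(1-q^{a+1}t^l)$. In Theorems 2 and 3, evaluate $\beta^\pm_\lambda$, $R_\lambda$ and $r_\lambda$ at $(x,y)=(q,1/t)$. Put

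$$g=\frac{1-t}{1-q},\qquad g'=\frac{1-t}{1+q},\qquad \phi(a,l)=\begin{cases}q^{-a}-t^{l+1}&a+l\text{ even},\\ (t^{-l}-q^{a+1})^{-1}&a+l\text{ odd}.\end{cases}$$

Let $c^\pm_\lambda=\beta^\pm_\lambda\prod_{\text{cells}}\phi(a,l)$ for $\lambda\in\mathcal D$, and $c^\pm_\lambda=0$ otherwise.

**Theorem 2.** *We have $\sum_\lambda c_\lambda^\varepsilon P_\lambda=\mathcal G(g,\varepsilon g')$. Explicitly,*

$$\sum_\lambda c^+_\lambda P_\lambda=\prod_i\frac{(tX_i^2;q^2)_\infty}{(X_i^2;q^2)_\infty}\prod_{i<j}\frac{(tX_iX_j;q)_\infty}{(X_iX_j;q)_\infty},$$

$$\sum_\lambda c^-_\lambda P_\lambda=\prod_i\frac{(qtX_i^2;q^2)_\infty}{(qX_i^2;q^2)_\infty}\prod_{i<j}\frac{(tX_iX_j;q)_\infty}{(X_iX_j;q)_\infty}.$$

This is [LRW, Conjecture 9.5]. Lemma 2.2 of [LRW] converts our monomial factors into theirs; for example, $c^+_\lambda$ is their $\kappa^{(1)}_\lambda$.

**Theorem 3.** *Let $\Delta_\varepsilon=\mathcal G(1-g,-\varepsilon(1-g'))$. For all $k\ge1$ and all $\lambda$,*

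$$\begin{aligned}
\int_{Sp(2k)}Q_\lambda\Delta_-&=c_\lambda^-\,r_\lambda(t^{2k})\int_{Sp(2k)}\Delta_-,\\
\int_{O(2k)}Q_\lambda\Delta_+&=c_\lambda^+\,r_\lambda(t^{2k})\int_{O(2k)}\Delta_+,\\
\int_{O(2k)}\det\cdot\, Q_\lambda\Delta_+&=c_\lambda^+R_\lambda^2\,r_\lambda(t^{2k})\int_{O(2k)}\det\cdot\,\Delta_+.
\end{aligned}$$

*Moreover, $\int_{O(2k)}\det\cdot\,\Delta_+=t^k\int_{O(2k)}\Delta_+$.*

By Weyl's integration formula, $\Delta_-$ on $Sp(2k)$ gives the Koornwinder weight with parameters $(\pm q^{1/2},\pm t^{1/2})$. Likewise $\Delta_+$ on $SO(2k)$ gives the one with parameters $(\pm1,\pm(qt)^{1/2})$. So the first formula, and the sum of the next two, give the two evaluations in [LRW, Conjecture 9.2]. Albion [A] proved the Schur case $q=t$ of Theorems 2 and 3.

### Giant graviton expansions

**Theorem 4.** *Let*

$$E=\frac{(1-s)(1-u)(1-v)}{(1-y)(1-z)},\qquad E'=\frac{(1-s)(1+u)(1+v)}{(1+y)(1+z)}.$$

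*The two families of indices have a common limit $\mathcal I_\infty$, and*

$$\mathcal I_{Sp(2n)}=\mathcal I_\infty\sum_{k\ge0}x^{2nk}\int_{Sp(2k)}\mathcal G(1-E,\,1-E'),$$

$$\mathcal I_{SO(2n+1)}=\mathcal I_\infty\sum_{k\ge0}x^{(2n+1)k}\int_{O(2k)}\det\cdot\,\mathcal G(1-E,\,E'-1).$$

*The integrals are power series in $y,z,u,v$ with coefficients rational in $s$, and are evaluated at $s=1/x$. The sums converge coefficientwise.*

Expansions of this kind for orientifold theories were proposed in [FIMMY]. The $U(N)$ analogue, due to Gaiotto and Lee, was proved by Huang [Hu], also using Hall–Littlewood polynomials.

### Method and scope

We use the strategy of Han [Han] and Pétréolle [P]. One writes a rank-$k$ identity as a sum over partitions whose summand vanishes automatically on partitions not allowed in rank $k$. Polynomiality then turns the rank into a free variable. Here the rank-$k$ identity is Theorem 3 and the variable is $T=x^{-2k}$. Expanding the interpolated identity in powers of $T$ produces a second rank $n$, that of the gauge group.

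We do not prove the full four-parameter conjecture of [GPRR]. We also do not prove the vanishing assertion of [LRW, Conjecture 9.2] for general Koornwinder parameters $(\pm a^{1/2},\pm b^{1/2})$.

## 2. Proof of Theorem 2

Work over $\mathbb Q(x,y)$, and let $*$ invert $x$ and $y$. For a Laurent polynomial $A=\sum n_mm$ without constant term, $\Omega[A]$ means $\prod(1-m)^{-n_m}$. Write $A=A^0+A^1$ for the decomposition by parity of total degree. We identify cells with their weights.

Put $M=(1-x)(1-y)$ and $B_\lambda=\sum_{w\in\lambda}w$. Then

$$U_\lambda:=1-MB_\lambda=\sum_{w\text{ addable}}w-xy\sum_{b\text{ removable}}b.$$

We also use the standard identity [N, Chapter 5]

$$\Theta_\lambda:=\sum_{\text{cells}}(x^{a+1}y^{-l}+x^{-a}y^{l+1})=xyB_\lambda+B_\lambda^*-MB_\lambda B_\lambda^*.\tag{1}$$

The odd hooks contribute exactly $\Theta_\lambda^1$. Set $C_\lambda=\Omega[-\Theta^1_\lambda]$.

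Define operators $D_k$ by $\sum_k\zeta^kD_kf=f[X+M/\zeta]\,\Omega[-\zeta X]$, and let $\partial=\partial/\partial p_1$. We need the following standard facts about the modified Macdonald polynomials $\tilde H_\lambda=\tilde H_\lambda[X;x,y]$ [GT, GHT]. Here $U=U_\lambda$, and $\omega$ is the usual involution.

$$D_0\tilde H_\lambda=U\tilde H_\lambda,\qquad \omega\tilde H_\lambda=\beta^+_\lambda\beta^-_\lambda\tilde H_\lambda^*,\tag{2}$$

$$p_1\tilde H_\lambda=\sum_{w\text{ addable}}w^{-1}\Omega[U/w-1]\,\tilde H_{\lambda+w},\qquad M\partial\tilde H_\lambda=\sum_{b\text{ removable}}\Omega[-xybU^*-1]\,\tilde H_{\lambda-b},\tag{3}$$

$$\Omega[-XY/M]=\sum_\lambda\frac{(-1)^{|\lambda|}\tilde H_\lambda[X]\tilde H_\lambda[Y]}{\prod_{\text{cells}}(x^a-y^{l+1})(y^l-x^{a+1})},\tag{4}$$

$$\tilde H_\lambda[(1-t)X;q,1/t]=P_\lambda\prod_{\text{cells}}t^{-l}(1-q^at^{l+1}).\tag{5}$$

Define linear functionals $L_\pm$ on symmetric functions of $X$ by

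$$L_\varepsilon(\Omega[XY])=\mathcal G(-M,-\varepsilon M)[Y].$$

**Proposition 5.** *If $\lambda\in\mathcal D$ and $|\lambda|=2d$, then $L_\varepsilon(\tilde H_\lambda)=(-1)^d\beta^\varepsilon_\lambda C_\lambda$. Otherwise $L_\varepsilon(\tilde H_\lambda)=0$.*

*Proof.* Put $A=p_1+M\partial$ and $S_k=D_{-k}-D_k$.

**Step 1: $L_+A=L_+S_1=0$.** We have $L_+(\Omega[XY])=\Omega[-Mh_2[Y]]$. Differentiating with respect to $p_1[Y]$ gives $L_+A=0$. Since $h_2[Y-\zeta]=h_2[Y]-\zeta Y$,

$$\sum_k\zeta^kL_+(D_k\Omega[XY])=\Omega[MY(\zeta+\zeta^{-1})]\,\Omega[-Mh_2[Y]].$$

This is invariant under $\zeta\mapsto1/\zeta$, so $L_+S_1=0$.

**Step 2: a functional $L$ with $LA=LS_1=0$ is determined by $L(1)$.** The definition of $D_k$ gives

$$[D_k,p_1]=MD_{k+1},\qquad [D_k,\partial]=D_{k-1}.\tag{6}$$

Hence $[S_k,A]=M(S_{k+1}+S_{k-1})$. Since $S_0=0$, induction gives $LS_k=0$, that is $LD_k=LD_{-k}$, for all $k$.

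The elements $D_{\mu_1}\cdots D_{\mu_r}1$, indexed by partitions $\mu$, form a basis, because they specialize to $\pm e_\mu$ at $x=1$. So $L$ is determined by induction on degree.

**Step 3: the claimed formula satisfies these relations.** Let $L'$ be the functional defined by the claimed formula for $\varepsilon=+$. Write $A^{(0)}=A$ and $A^{(1)}=S_1$. By (2), (3) and (6), for $m=0,1$,

$$A^{(m)}\tilde H_\lambda=\sum_ww^{m-1}\Omega[U/w-1]\,\tilde H_{\lambda+w}+\sum_bb^m\,\Omega[-xybU^*-1]\,\tilde H_{\lambda-b}.\tag{7}$$

Let $\delta$ be the number of even cells of $\lambda$ minus the number of odd cells. Then $L'$ kills every term of (7) unless $\delta=\pm1$.

In that case write $|\lambda|=2d+1$. Put $c=0$ if $\delta=-1$ and $c=1$ if $\delta=1$, and let $\bar c=1-c$. Only cells $w$ of parity $c$ and cells $b$ of parity $\bar c$ contribute. From (1),

$$\Theta_{\lambda+w}-\Theta_\lambda=U/w+xywU^*-M,\qquad \Theta_\lambda-\Theta_{\lambda-b}=U/b+xybU^*+M.$$

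Taking odd parts gives

$$C_{\lambda+w}=MC_\lambda\,\Omega[-U^{\bar c}/w-xyw(U^{\bar c})^*],\qquad C_{\lambda-b}=MC_\lambda\,\Omega[U^c/b+xyb(U^c)^*].$$

Also $\beta^+_{\lambda+w}=w^{1-c}\beta^+_\lambda$ and $\beta^+_{\lambda-b}=b^{-c}\beta^+_\lambda$.

Consider the rational function

$$\Psi(\zeta)=\zeta^{m-c}\,\Omega[U^c/\zeta-xy\zeta(U^{\bar c})^*].$$

Its finite nonzero poles are simple, and lie exactly at the contributing $w$ and $b$. They come from factors $(1-w/\zeta)^{-1}$ and $(1-\zeta/b)^{-1}$, which have residues $1$ and $-1$ against $d\zeta/\zeta$. Substituting the formulas above into (7) therefore gives

$$L'(A^{(m)}\tilde H_\lambda)=(-1)^{d+1}M\beta^+_\lambda C_\lambda\sum_{\zeta_0\ne0,\infty}\operatorname*{Res}_{\zeta=\zeta_0}\Psi(\zeta)\frac{d\zeta}{\zeta}.$$

At $x=y=1$ we have $U^0=1-2\delta$ and $U^1=2\delta$. So at $0$, $\Psi$ has order $\zeta^{m+3}$ if $c=0$ and $\zeta^{m+1}$ if $c=1$. At infinity it has order $\zeta^{m-2}$ in both cases. For $m=0,1$ it vanishes at both points, so the residues sum to zero. By Step 2, $L'=L_+$.

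**Step 4: the case $\varepsilon=-$.** We have $L_-=L_+\omega$. Since $M^*=M/(xy)$, we have $L_+(f^*)=(xy)^dL_+(f)^*$ for $f$ of degree $2d$. For $\lambda\in\mathcal D$ we also have $C_\lambda^*=(xy)^{-d}C_\lambda$. The result now follows from the second formula in (2). ∎

To prove Theorem 2, apply $L_\varepsilon$ to (4) in the alphabet $X$. Then put $(x,y)=(q,1/t)$ and $Y=(1-t)X$. The left side becomes $\mathcal G(tg,\varepsilon tg')$.

On the right, (5) and the denominator of (4) give a factor $-t/(t^{-l}-q^{a+1})$ for each cell. For an even hook this is $-t\,\phi(a,l)$. For an odd hook, multiplying by the corresponding factor of $C_\lambda$ turns it into $\phi(a,l)$. The right side is therefore $\sum t^{|\lambda|/2}c^\varepsilon_\lambda P_\lambda$. Rescaling $X$ finishes the proof. ∎

## 3. Proof of Theorem 3

The link between Littlewood identities and vanishing integrals is due to Rains [R]. We use the following direct form of it.

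By [M, VI.9], the $P_\lambda$ with $\ell(\lambda)\le N$ are orthogonal on $U(N)$ for the weight $\Omega[(1-g)X\bar X]$, and

$$\nu_\lambda:=\int_{U(N)}\bar Q_\lambda P_\lambda\,\Omega[(1-g)X\bar X]=\nu_\varnothing\prod_{w\in\lambda}\frac{1-t^Nw}{1-qt^{N-1}w}.\tag{8}$$

Here $w=q^{j-1}t^{1-i}$. At $q=0$ we have $\nu_\lambda=1/(t;t)_{N-\ell(\lambda)}$.

**Lemma 6.** *Let $K=O(N)$ or $Sp(N)$, with its sign $\varepsilon$. Let $h\in\mathbb Q[[q,t]]$ have constant term $1$, and write $\mathcal G(g,\varepsilon h)=\sum c_\lambda P_\lambda$. For $\ell(\lambda)\le N$ and $e\in\{0,1\}$,*

$$\int_K{\det}^e\,Q_\lambda\,\mathcal G(1-g,-\varepsilon(1-h))=\nu_\lambda\lim_{\substack{m\to\infty\\ m\equiv e\ (2)}}c_{\lambda+(m^N)}$$

*in $\mathbb Q[[q,t]]$. The same holds with $q=0$.*

*Proof.* By Littlewood's identities, $\mathcal G(1,\varepsilon)$ is the sum of the Schur functions $s_\mu$ with even rows (for $\varepsilon=+$) or even columns (for $\varepsilon=-$). These $\mu$ are exactly the highest weights of the polynomial $GL_N$-modules with a $K$-fixed vector, and that vector is unique up to scale. So for each symmetric Laurent polynomial $f$ and all large $m$,

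$$\int_{U(N)}\bar f\,{\det}^{-m}\,\mathcal G(1,\varepsilon)=\int_Kf\,{\det}^m.\tag{9}$$

Since $P_{\lambda+(m^N)}={\det}^mP_\lambda$, orthogonality gives

$$\nu_\lambda c_{\lambda+(m^N)}=\int_{U(N)}{\det}^{-m}\,\mathcal G(1,\varepsilon)\cdot\Big(\bar Q_\lambda\,\mathcal G(g-1,\varepsilon(h-1))\,\Omega[(1-g)X\bar X]\Big).$$

The factor in parentheses is a power series in $q,t$ with Laurent polynomial coefficients. Apply (9) to each coefficient. On $K$ we have $\bar X=X$, and $\Omega[(1-g)X^2]=\mathcal G(2-2g,0)$. This gives the stated weight. ∎

Now take $h=g'$, $N=2k$ and $T=t^N$, so that $c_\lambda=c^\varepsilon_\lambda$ by Theorem 2.

If $\ell(\lambda)>N$, both sides of each formula vanish, since the even cell $(N+1,1)$ makes $r_\lambda(T)=0$. If $\ell(\lambda)\le N$ and $\lambda\notin\mathcal D$, then $\lambda+(m^N)\notin\mathcal D$, and again both sides vanish.

In the remaining case let $|\lambda|=2d$. The cells in row $i$ and the first $m$ columns of $\lambda+(m^N)$ have leg $N-i$ and arms $\lambda_i,\dots,\lambda_i+m-1$. The other cells have the arms and legs of $\lambda$. Hence

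$$\frac{c^\varepsilon_{\lambda+(m^N)}}{c^\varepsilon_{(m^N)}}=q^{md}c_\lambda^{(-1)^m\varepsilon}\prod_{(i,j)\in\lambda}\frac{\phi(j-1+m,N-i)}{\phi(j-1,N-i)}.$$

Up to factors $1+O(q^m)$, a cell of weight $w$ contributes to the last product as follows.

| | even cell | odd cell |
|---|---|---|
| $m$ even | $1-qTw/t$ | $q^{-m}/(1-Tw)$ |
| $m$ odd | $q^{-m}(Tw/t)^{-1}(1-qTw/t)$ | $(Tw/t)/(1-Tw)$ |

Multiply by $\nu_\lambda/\nu_\varnothing$ from (8) and let $m\to\infty$. For even $m$ the limit is $c^\varepsilon_\lambda r_\lambda(T)$. For odd $m$ and $\varepsilon=+$ it is $c^-_\lambda R_\lambda r_\lambda(T)=c^+_\lambda R_\lambda^2r_\lambda(T)$. Lemma 6 now gives the three formulas.

Finally, for even $m$,

$$c^+_{((m+1)^N)}\big/c^+_{(m^N)}=q^{mk}t^{-k(k-1)}\prod_{l=0}^{N-1}\phi(m,l)\longrightarrow t^k,$$

which gives the last assertion. ∎

## 4. The rank as a variable

In this section $P_\lambda,Q_\lambda$ are Hall–Littlewood polynomials with parameter $x$. Put $K_n^-=Sp(2n)$ and $K^+_n=O(2n+1)$. The latter has the same index as $SO(2n+1)$, because $-1$ acts trivially in the adjoint representation.

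### 4.1. A functional polynomial in $T$

Let $H_m(\zeta)=\sum_j\binom mj_x\zeta^j$ be the Rogers–Szegő polynomial. Let $m_i$ be the multiplicity of $i$ in $\lambda$, and $o(\lambda)$ the number of odd parts. A special case of Warnaar's identity [W, Theorem 1.1] is

$$G_\tau:=\Omega[(1-x)e_2+(1-\tau)p_2]=\sum_\lambda\tau^{o(\lambda)/2}\prod_{i\ge1}H_{m_{2i-1}}(-1)H_{m_{2i}}(-\tau)\;P_\lambda.\tag{10}$$

We need three classical values:

- $H_m(-1)=(x;x^2)_{m/2}$ for even $m$, and $H_m(-1)=0$ for odd $m$;
- $H_m(-x)=(x;x^2)_{\lceil m/2\rceil}$;
- $H_m(-1/x)=(-x)^{-m}H_m(-x)$.

Write $G_1=\sum\gamma^-_\lambda P_\lambda$ and $G_x=\sum\gamma^+_\lambda P_\lambda$. Then

$$\sum_\lambda\gamma_\lambda^\varepsilon P_\lambda=\mathcal G(1-x,\varepsilon(1-x)),\qquad G_{1/x}=\sum_\lambda(-x)^{-\ell(\lambda)}\gamma^+_\lambda P_\lambda.\tag{11}$$

Apply Lemma 6 with $q=0$, $t=x$ and $h=1-x$. Together with (10), it gives the following integrals of Venkateswaran [V]:

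$$\int_{K^\varepsilon_n}Q_\lambda\,\Omega[x\,\mathrm{ad}]=\frac{\gamma^\varepsilon_\lambda}{(x^2;x^2)_{n-\lfloor\ell(\lambda)/2\rfloor}}.\tag{12}$$

As usual $1/(x^2;x^2)_j=0$ for $j<0$.

Define a $\mathbb Q(x)$-linear functional by $\mu^\varepsilon_T(Q_\lambda)=\gamma^\varepsilon_\lambda T^{\lfloor\ell(\lambda)/2\rfloor}$. Summing (12) over $n$ gives

$$\sum_{n\ge0}T^n\int_{K^\varepsilon_n}f\,\Omega[x\,\mathrm{ad}]=\frac{\mu^\varepsilon_T(f)}{(T;x^2)_\infty}.\tag{13}$$

### 4.2. Its values at $T=x^{-2k}$

For an indeterminate $s$, define

$$\langle f\rangle_k^-=(s^2;s^2)_k\int_{Sp(2k)}f\,\Omega[s\,\mathrm{ad}],\qquad \langle f\rangle^+_k=s^{-k}(s^2;s^2)_k\int_{O(2k)}\det\cdot f\,\Omega[s\,\mathrm{ad}].$$

Let $J_k^\sigma(f)$ be the constant term of

$$f(\zeta_1^{\pm1},\dots,\zeta_k^{\pm1})\prod_{i<j}\frac{(1-\zeta_j/\zeta_i)(1-1/\zeta_i\zeta_j)}{(1-s\zeta_j/\zeta_i)(1-s/\zeta_i\zeta_j)}\prod_i\frac{1-\zeta_i^{-2}}{1-\sigma\zeta_i^{-2}},$$

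with denominators expanded as geometric series. The product runs over the negative roots of $C_k$. So $J_k^\sigma(f)$ is a polynomial in $s,\sigma$, and $J^\sigma_k(1)=1$.

By Macdonald's identity [M72], the Weyl symmetrization of $\prod_{\alpha>0}(1-s_\alpha e^\alpha)/(1-e^\alpha)$ is constant. Hence $J_k^\sigma$ is the normalized average for the corresponding product over all roots. By Weyl's integration formula, the normalized averages for the weight $\Omega[s\,\mathrm{ad}]$ are therefore:

- $J_k^s(f)$ on $Sp(2k)$;
- $J^1_k(f)$ on $SO(2k)$;
- $J_{k-1}^{s^2}(f(1,-1,\cdot))$ on the other component of $O(2k)$.

The invariant polynomials on the Lie algebra of $Sp(2k)$ or $O(2k)$ have Hilbert series $1/(s^2;s^2)_k$. For $O(2k)$, the polynomials transforming by $\det$ are the multiples of the Pfaffian by invariants. So the two components of $O(2k)$ have masses $(1\pm s^k)/(2(s^2;s^2)_k)$. For $k\ge1$ this gives

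$$\langle f\rangle^-_k=J_k^s(f),\qquad \langle f\rangle^+_k=\frac{1+s^{-k}}2J^1_k(f)+\frac{1-s^{-k}}2J^{s^2}_{k-1}(f(1,-1,\cdot)).\tag{14}$$

These are Laurent polynomials in $s$. From now on we evaluate them at $s=1/x$.

**Proposition 7.** *For every symmetric function $f$ and every $k\ge0$,*

$$\mu^\varepsilon_{x^{-2k}}(f)=\Big\langle\mu_1^\varepsilon\big(f[X-x^{-1/2}W]\big)\Big\rangle_k^\varepsilon,$$

*where $\mu_1^\varepsilon$ acts on the alphabet $X$ and the bracket acts on $W$.*

*Proof.* The case $k=0$ is trivial. For $k\ge1$ it suffices to take $f=\Omega[(1-x)XY]=\sum Q_\lambda[X]P_\lambda[Y]$. With $\Phi[W]=\Omega[x^{1/2}(1-s)YW]$, the claim becomes

$$\sum_\lambda s^{2k\lfloor\ell(\lambda)/2\rfloor}\gamma^\varepsilon_\lambda P_\lambda[Y]=\langle\Phi\rangle^\varepsilon_k\sum_\lambda\gamma^\varepsilon_\lambda P_\lambda[Y].\tag{15}$$

Let $\eta f$ be the constant term in $\zeta$ of $\Omega[(1-s)\zeta Y]f[Y-1/\zeta]$. The case $q=0$ of (2) and (5) says that $\eta P_\lambda=s^{\ell(\lambda)}P_\lambda$. With $\Xi=\zeta_1+\dots+\zeta_k$ and $\bar\Xi=\sum\zeta_i^{-1}$, iteration gives

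$$\eta^kf=\operatorname{CT}\ \Omega\Big[(1-s)\Big(Y\Xi-\sum_{i<j}\zeta_j/\zeta_i\Big)\Big]f[Y-\bar\Xi].$$

Moreover,

$$G_\tau[Y-\bar\Xi]=G_\tau[Y]\,\Omega\big[-(1-x)Y\bar\Xi+(1-x)e_2[\bar\Xi]+(\tau-x)p_2[\bar\Xi]\big].$$

Replacing each $\zeta_i$ by $x^{1/2}\zeta_i$ yields

$$\eta^kG_\tau=G_\tau\,J_k^{s\tau}(\Phi).\tag{16}$$

For $\varepsilon=-$, only partitions of even length occur in (15). Its left side is then $\eta^kG_1$, and (16) proves the claim.

For $\varepsilon=+$, use

$$s^{2k\lfloor\ell/2\rfloor}=\frac{1+x^k}2\,s^{k\ell}+\frac{1-x^k}2\,s^{(k-1)\ell}(-x)^{-\ell}.$$

By (11), the left side of (15) is

$$\frac{1+x^k}2\,\eta^kG_x+\frac{1-x^k}2\,\eta^{k-1}G_{1/x}.$$

The ratio $G_{1/x}/G_x=\Omega[(x-s)p_2[Y]]$ is the value of $\Phi$ at the two eigenvalues $1,-1$. So (16) and (14) give (15). ∎

### 4.3. A Gaussian integral

Let $F\in\mathbb Q[[y,z,u,v]]$ have constant term $1$, and put $F'=F/F_2$. Define

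$$f_F=\Omega[(1-x)(1-F)\,\mathrm{ad}].$$

For $F=\frac{(1-y)(1-z)}{(1-u)(1-v)}$, the integrand of $\mathcal I_K$ is $f_F\,\Omega[x\,\mathrm{ad}]$. All functionals are applied coefficientwise in $y,z,u,v$.

**Lemma 8.** *For both signs, $\mu^\varepsilon_1(f_F)$ equals*

$$\kappa(F):=\prod_{n\ge1}F_n^{-1/2}\cdot\exp\sum_{n\ge1}\frac{1-x^n}{4n(1+x^n)}(F_nF'_n-1).$$

*Furthermore,*

$$\mu^\varepsilon_{x^{-2k}}(f_F)=\kappa(F)\,\Big\langle\mathcal G\big((1-s)(1-1/F),\,-\varepsilon(1-s)(1-F')\big)\Big\rangle^\varepsilon_k.\tag{17}$$

*Proof.* By (11), $\mu_1^\varepsilon(\Omega[(1-x)XY])=\mathcal G(1-x,\varepsilon(1-x))[Y]$. So under $\mu^\varepsilon_1$ the $p_m$ have the moments of independent normal variables, with densities proportional to $e^{-\alpha\xi^2/2+\beta\xi}$. Here $\alpha=(1-x^m)/m$. For $m=2n$ we have $\beta=\varepsilon(1-x^n)/(2n)$, and for odd $m$ we have $\beta=0$.

The factor of $f_F$ involving $p_m$ is

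$$\psi(\xi)=e^{-(\alpha'-\alpha)\xi^2/2+(\beta'-\beta)\xi},$$

where $\alpha'=\alpha F_m$, and $\beta'=\beta F_n$ for $m=2n$ (with $\beta'=0$ for odd $m$). Completing the square gives

$$\mathbb E\,\psi(\xi+V)=\sqrt{\frac{\alpha}{\alpha'}}\;e^{\frac{\beta'^2}{2\alpha'}-\frac{\beta^2}{2\alpha}}\exp\Big(\frac{\alpha}{2}\Big(\frac{\alpha}{\alpha'}-1\Big)V^2+\Big(\frac{\alpha\beta'}{\alpha'}-\beta\Big)V\Big).$$

This also holds as a formal series in $\alpha'-\alpha$ and $\beta'-\beta$, since each coefficient is an identity between Gaussian moments. Take $V=-x^{-m/2}p_m[W]$, multiply over $m$, and apply Proposition 7. ∎

Including the factor $\Omega[s\,\mathrm{ad}]$ in the definition of the bracket, the total weight in (17) is

$$\mathcal G\big(1-(1-s)/F,\ -\varepsilon(1-(1-s)F')\big).\tag{18}$$

**Proof of Theorem 4.** Take $F=\frac{(1-y)(1-z)}{(1-u)(1-v)}$. Euler's expansion gives, for all integers $n,j$,

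$$\frac1{(x^2;x^2)_{n-j}}=\frac1{(x^2;x^2)_\infty}\sum_{k\ge0}\frac{x^{2k(n-j)}}{(s^2;s^2)_k}.$$

Each coefficient of $f_F$ involves finitely many $Q_\lambda$. So (12) gives the coefficientwise convergent expansion

$$\mathcal I_{K^\varepsilon_n}=\frac1{(x^2;x^2)_\infty}\sum_{k\ge0}\frac{x^{2nk}}{(s^2;s^2)_k}\,\mu^\varepsilon_{x^{-2k}}(f_F).$$

It also gives $\mathcal I_\infty=\kappa(F)/(x^2;x^2)_\infty$ for both signs. Now insert (17) and (18), noting that $(1-s)/F=E$ and $(1-s)F'=E'$. ∎

## 5. Proof of Theorem 1

Take $F=(1-y)/(1-u)$, and let $F^\circ=1-y$ be its value at $u=0$.

**Step 1: an identity for each rank $k$.** Use Macdonald polynomials with $(q,t)=(y,s)$. Then $(1-s)/F=(1-u)g$ and $(1-s)F'=(1+u)g'$. By Theorem 2, the weight (18) equals

$$\Delta_\varepsilon\cdot\mathcal G(ug,\varepsilon ug')=\Delta_\varepsilon\sum_{\lambda\in\mathcal D}u^{|\lambda|/2}\,\frac{c^\varepsilon_\lambda}{b_\lambda}\,Q_\lambda .$$

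For $F^\circ$ the weight is $\Delta_\varepsilon$.

Integrate term by term, using the first formula of Theorem 3 for $\varepsilon=-$ and the third for $\varepsilon=+$. The coefficients of the resulting identities in $y,u$ are rational in $s$, so we may set $s=1/x$. Since $c^-_\lambda=R_\lambda c^+_\lambda$,

$$c^+_\lambda\cdot c^+_\lambda R_\lambda^2=c^-_\lambda\cdot c_\lambda^-.$$

Thus the two signs give the same sum, term by term. By (17), for $T=x^{-2k}$ and all $k\ge1$,

$$\frac{\mu^\varepsilon_T(f_F)}{\kappa(F)}=\frac{\mu_T^\varepsilon(f_{F^\circ})}{\kappa(F^\circ)}\sum_{\lambda\in\mathcal D}u^{|\lambda|/2}\,\frac{(c^-_\lambda)^2}{b_\lambda}\,r_\lambda(T).\tag{19}$$

To identify the sum, put $\theta=(1-q^{a+1}t^l)(1-q^{-a}t^{-l-1})$ for each cell. The contribution of a cell to $b_\lambda^{-1}\prod\phi^2$ is $-q^{-a}t^{l+1}\theta$ for an odd hook and $-q^{-a}t^{l-1}/\theta$ for an even hook. There are equally many of each, and $\prod q^{-a}t^l=1/(\beta^+_\lambda\beta^-_\lambda)$. Hence

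$$\frac{(c_\lambda^-)^2}{b_\lambda}=R_\lambda\prod_{\text{odd hooks}}\theta\Big/\prod_{\text{even hooks}}\theta .$$

Since $(q,1/t)=(y,x)$, the sum in (19) is $Z(T)$ with $x$ and $y$ interchanged. Conjugating $\lambda$ shows that $Z$ is symmetric in $x,y$, so the sum is $Z(T)$.

**Step 2: polynomiality.** Expand both sides of (19) in $u$ and $y$. Each coefficient is a polynomial in $T$ over $\mathbb Q(x)$. For $\mu_T^\varepsilon$ this holds by definition. For $Z(T)$ it holds because $T$ enters the denominators only through factors $1-xyTw$, in which it is multiplied by a positive power of $y$.

These polynomials agree at the infinitely many points $T=x^{-2k}$. So (19) holds identically in $T$.

**Step 3: the prefactors.** Lemma 8 gives

$$\frac{\kappa(F)}{\kappa(F^\circ)}=\exp\sum_{n\ge1}\frac{u^n}{2n(1-u^n)}\left(\frac{(1-x^n)(1-y^n)}{(1+x^n)(1+y^n)}-1\right)=\Omega\left[-\frac{u(x+y)}{(1-u)(1+x)(1+y)}\right].$$

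By (11), the Hall–Littlewood expansion of $f_{F^\circ}$ is $\sum y^{|\lambda|/2}\gamma_\lambda^{-\varepsilon}P_\lambda$. Therefore

$$\mu^\varepsilon_T(f_{F^\circ})=\sum_\lambda\frac{y^{|\lambda|/2}\,\gamma^+_\lambda\gamma^-_\lambda\,T^{\lfloor\ell(\lambda)/2\rfloor}}{\prod_{i\ge1}(x;x)_{m_i}},$$

which does not depend on $\varepsilon$. Only partitions with all multiplicities even contribute. Put $\rho_i=xy^i$ for odd $i$ and $\rho_i=y^i$ for even $i$. By (10) and the $q$-binomial theorem,

$$\mu^\varepsilon_T(f_{F^\circ})=\prod_{i\ge1}\sum_{j\ge0}\frac{(x;x^2)_j}{(x^2;x^2)_j}(T\rho_i)^j=\Omega\left[\frac{T(1-x)(xy+y^2)}{(1-x^2)(1-y^2)}\right].$$

By (13), $\sum_nT^nI_{K_n^\varepsilon}=\Omega[T/(1-x^2)]\,\mu^\varepsilon_T(f_F)$. Substitute (19) and the two prefactors, and use

$$(1-y^2)+(1-x)(xy+y^2)=1+xy-x^2y-xy^2.$$

This gives the formula of Theorem 1 for both $\varepsilon=+$ and $\varepsilon=-$. Comparing coefficients of $T^n$ proves $I_{Sp(2n)}=I_{SO(2n+1)}$. ∎
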